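\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\newcommand{\pf}{\noindent{\bf Proof:\ }}
\def\qed{{\hfill $\Box$ \bigskip}}
\def\EE{\mathcal{E}}
\def\FF{\mathcal{F}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}
\def\R{{\mathbb R}}
\def\N{{\mathbb N}}
\def\D{{\mathbb D}}
\def\Cp{{\rm Cap}}
\def\eps{\varepsilon}
\def\wt{\widetilde}
\numberwithin{equation}{section}

\begin{document}

\title{Weak convergence to Markov processes with darning\\ from quasi-every starting point}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Chen and Peng approximated Markov processes with darning by adding fast jumps or large conductance on the sets to be collapsed. They proved finite dimensional convergence under the symmetrizing measure. We show that the convergence holds in the Skorokhod space and from quasi-every starting point, and that this is true for \emph{every} increasing sequence of regular symmetric Dirichlet forms, with no further hypothesis. The main tool is a maximal inequality, with optimal constant, for the resolvents of such a sequence. For the approximation by fast jumps we also prove convergence of the finite dimensional distributions in total variation. When the original process has transition densities, the exceptional starting points for that scheme are exactly the irregular points of the holes. The approximation of Brownian motion with varying dimension converges from every point. Neither monotonicity nor the exceptional set can be removed from the general theorem.
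\end{abstract}

\section{Introduction}

Darning a Markov process means collapsing parts of its state space into points. The subject grew out of It\^o's theory of excursions \cite{It}, which was used in \cite{FT,CF} to darn processes that enter the holes continuously. Chen and Peng \cite{CP} treated general symmetric Markov processes by Dirichlet form methods and gave three approximation schemes. For each scheme they proved convergence of finite dimensional distributions, with the symmetrizing measure as initial distribution and with test functions that are constant on the holes. This leaves open whether the paths converge, and what happens to a process started at a given point.

This paper has two aims. The first is to answer both questions for the schemes of \cite{CP}. The second is to show that the answer depends on just one feature of these schemes: their Dirichlet forms increase. We now describe the results, using the terminology of \cite{FOT}. Theorem numbers in \cite{CP} refer to its arXiv version of February 2017.

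Throughout, $m$ is a fully supported Radon measure on a locally compact separable metric space $E$, and $E_\partial$ is the one-point compactification of $E$. Functions are set equal to $0$ at $\partial$. We write $(\cdot,\cdot)$ for the inner product of $L^2=L^2(E;m)$, and $\EE(u)=\EE(u,u)$, $\EE_\alpha(u)=\EE(u)+\alpha(u,u)$.

The main scheme of \cite{CP} starts from a regular Dirichlet form $(\EE,\FF)$ on $L^2$ and disjoint non-polar compact sets $K_1,\dots,K_N$. Each $K_j$ is the quasi-support of a finite smooth measure $\mu_j$ with bounded $1$-potential. For $0<\lambda_n\uparrow\infty$ one sets
\begin{equation}\label{e:jump}
\EE^n(u)=\EE(u)+\lambda_n\sum_{j=1}^N\int_{K_j\times K_j}(u(x)-u(y))^2\mu_j(dx)\mu_j(dy),\qquad u\in\FF .
\end{equation}
By \cite[Theorem 4.3]{CP}, the associated Hunt processes converge, in the sense described above, to the sticky process with darning. This process lives on the space in which each $K_j$ has become a point $a_j^*$ of mass $m(K_j)$.

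We consider an arbitrary sequence of regular symmetric Dirichlet forms $(\EE^n,\FF^n)$ on $L^2$, with Hunt processes $(X^n,\P^n_x)$, such that
\begin{equation}\label{e:inc}
\FF^{n+1}\subset\FF^n\qquad\hbox{and}\qquad \EE^n(u)\le\EE^{n+1}(u)\quad\hbox{for }u\in\FF^{n+1}.
\end{equation}
Its limit is
\begin{equation}\label{e:lim}
\FF^\infty=\Big\{u\in\bigcap_n\FF^n:\ \sup_n\EE^n(u)<\infty\Big\},\qquad \EE^\infty(u)=\lim_{n\to\infty}\EE^n(u).
\end{equation}
The space $\FF^\infty$ need not be dense in $L^2$. However, there is always a map $\pi:E\to E^*_\partial$ that turns the limit into a regular Dirichlet form on a new space $E^*$, with a Hunt process $(Y,\P^*_y)$; see Theorem \ref{T:exist}. For \eqref{e:jump} one can take the map that sends $K_j$ to $a^*_j$, and then $Y$ is the sticky process with darning. Our main result, Theorem \ref{T:main}, states that under \eqref{e:inc} alone
\begin{equation}\label{e:main}
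(\pi(X^n),\P^n_x)\ \Longrightarrow\ (Y,\P^*_{\pi(x)})\quad\hbox{in }\D([0,\infty);E^*_\partial)\quad\hbox{for q.e. }x\in E,
\end{equation}
where $\D$ carries the Skorokhod $J_1$ topology. The whole sequence converges. The processes may have jumps and killing, they need not have transition densities, and a continuum of sets may be collapsed.

More can be said for the schemes of \cite{CP}. For \eqref{e:jump}, Theorem \ref{T:jump} shows that the finite dimensional distributions of $X^n$ itself converge in total variation, so the restriction on test functions disappears. If the original process has transition densities, the same theorem identifies the limit from every starting point. Theorem \ref{T:cond} treats large conductance, and Theorem \ref{T:pole} gives the approximation of Brownian motion with varying dimension from every starting point. Section \ref{S:ex} shows that \eqref{e:main} can fail on a set of positive measure if \eqref{e:inc} is replaced by Mosco convergence.

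Convergence in $L^2$ of the resolvents of an increasing sequence is due to Kato \cite{Ka} and Simon \cite{Si}; see also \cite{Mo}, and \cite{BKK} for an application to fast diffusion. Convergence of forms has been combined with tightness in many particular models, for instance in \cite{Ue,CKK,BR}. Li, Uemura and Ying \cite{LUY} did this for monotone sequences of one-dimensional diffusions, under conservativeness, a bound on the scale function, and absolute continuity of the initial laws. Lou \cite{Lo1,Lo2} obtained lattice approximations of darned Brownian motions started at a point. The recent limit theorem for projected processes in \cite{AP} takes tightness as a hypothesis. For one special increasing sequence, the Yosida approximations of a given form, weak convergence from individual starting points is due to Ma, R\"ockner and Zhang \cite{MRZ}.

The obstacle to \eqref{e:main} is that convergence in norm gives quasi-everywhere convergence only along subsequences. Although the forms are monotone, the resolvents $G^n_\alpha f(x)$ are not monotone in $n$. We overcome this with the maximal inequality
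\begin{equation}\label{e:max}
\EE^n_\alpha\Big(\sup_{k\ge n}G^k_\alpha f-G^n_\alpha f\Big)\le (f,G^n_\alpha f-G^\infty_\alpha f),
\end{equation}
and with a version of it for obstacle problems, which controls the resolvents along the paths. Both follow by iterating a standard comparison of minimizers of submodular functionals (cf.\ \cite{To}). The passage from resolvents to tightness adapts the idea of \cite[Theorem 3.9.4]{EK}.

One question is left open. For a general sequence \eqref{e:inc} we handle discontinuous test functions only after integration in time. We do not know whether $\E^n_x[f(X^n_t)]$ converges q.e.\ at a fixed time $t$ for every $f\in L^2$.

\section{Quasi-everywhere convergence of increasing Dirichlet forms}

Assume \eqref{e:inc}. The form \eqref{e:lim} is closed, because a supremum of lower semicontinuous functionals is lower semicontinuous, and normal contractions operate on it. The capacities satisfy $\Cp^1\le\Cp^2\le\cdots$. So $\EE^n$-polar sets are $\EE^1$-polar, and $\EE^n$-quasi-continuous functions are $\EE^1$-quasi-continuous. Unless a form is named, ``polar'' and ``q.e.'' refer to $\EE^1$.

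Elements of $\FF^n$ are represented by $\EE^n$-quasi-continuous Borel versions. An element of $\FF^\infty$ has a version that serves for all $n$, namely the upper limit of versions chosen for each $n$, and we use such a version.

We need the following facts about a regular Dirichlet form and its Hunt process, with quasi-notions taken relative to that form. See \cite[Section 2.1 and Theorems 4.1.1, 4.2.1--4.2.3]{FOT}.
\begin{description}
\item{(F1)} A quasi-continuous function that is non-negative a.e.\ is non-negative q.e. One has $\Cp(B)=\inf\{\EE_1(u):u\ge1\hbox{ q.e.\ on }B\}$. Consequently $\sum_j\EE_1(u_j)<\infty$ implies $u_j\to0$ q.e.
\item{(F2)} Every polar set lies in a Borel polar set that the process, started outside it, never visits. For $u\in\FF$ and q.e.\ $x$, the path $u(X_t)$ is c\`adl\`ag on $[0,\infty)$ $\P_x$-a.s. For Borel $f\in L^2$, the transition semigroup and resolvent of the process give quasi-continuous versions of their $L^2$ counterparts.
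\end{description}

Fix $\alpha>0$ and $f\in L^2$. For $1\le n\le\infty$, the resolvent $u_n=G^n_\alpha f$ is the minimizer on $\FF^n$ of
$$J_n(v)=\EE^n_\alpha(v)-2(f,v),$$
and
\begin{equation}\label{e:J}
J_n(v)-J_n(u_n)=\EE^n_\alpha(v-u_n)\qquad\hbox{for }v\in\FF^n.
\end{equation}
Put
$$\delta_n=\delta_n(f)=J_\infty(u_\infty)-J_n(u_n)=(f,G^n_\alpha f-G^\infty_\alpha f).$$
The following is the theorem of Kato and Simon. We recall its proof, which works equally well when $(f,\cdot)$ is replaced by any continuous linear functional on $\FF^1$.

\begin{prop}\label{P:KS}
We have $\delta_n\downarrow0$, and $u_n\to u_\infty$ in $L^2$.
\end{prop}

\pf The numbers $J_n(u_n)$ increase to some $c\le J_\infty(u_\infty)$. By \eqref{e:J}, $\EE^n_\alpha(u_k-u_n)\le J_k(u_k)-J_n(u_n)$ for $k\ge n$, so $u_k$ converges in $L^2$ to some $u$. Lower semicontinuity gives $J_n(u)\le c$ for all $n$. Hence $u\in\FF^\infty$ and $J_\infty(u)\le c$, which forces $u=u_\infty$ and $c=J_\infty(u_\infty)$. \qed

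\begin{lem}\label{L:lat}
Let $w\in\FF^\infty$, and let $\mathcal K$ be one of the sets $L^2$, $\{v\in L^2:v\ge w\}$, $\{v\in L^2:v\le w\}$. Let $v_k$ be the minimizer of $J_k$ on $\mathcal K\cap\FF^k$. If $V$ is either $w\vee\sup_{k\ge n}v_k$ or $w\wedge\inf_{k\ge n}v_k$, then $V\in\FF^n$ and
$$\EE^n_\alpha(V-u_n)\le\EE^\infty_\alpha(w-u_\infty)+\delta_n .$$
\end{lem}

\pf The minimizer exists and is unique because $\mathcal K\cap\FF^k$ is a non-empty closed convex subset of $\FF^k$. For $u,v\in\FF^k$,
$$\EE^k(u\vee v)+\EE^k(u\wedge v)=\tfrac12\big(\EE^k(u+v)+\EE^k(|u-v|)\big)\le\EE^k(u)+\EE^k(v).$$
The other two terms of $J_k$ satisfy the same relation with equality. Hence
\begin{equation}\label{e:sub}
J_k(u\vee v)+J_k(u\wedge v)\le J_k(u)+J_k(v).
\end{equation}

Fix $l\ge n$. Put $W_{l+1}=w$, and define $W_k=v_k\vee W_{k+1}$ for $k=l,l-1,\dots,n$. Since $\mathcal K$ is a lattice and the domains decrease, both $W_k$ and $v_k\wedge W_{k+1}$ lie in $\mathcal K\cap\FF^k$. In particular $J_k(v_k\wedge W_{k+1})\ge J_k(v_k)$. So \eqref{e:sub} and \eqref{e:inc} give
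$$J_k(W_k)\le J_k(W_{k+1})\le J_{k+1}(W_{k+1}).$$
Chaining these inequalities yields $J_n(W_n)\le J_\infty(w)$. By \eqref{e:J},
$$\EE^n_\alpha\Big(w\vee\max_{n\le k\le l}v_k-u_n\Big)\le J_\infty(w)-J_n(u_n)=\EE^\infty_\alpha(w-u_\infty)+\delta_n .$$
The functions $w\vee\max_{n\le k\le l}v_k$ increase with $l$ and are bounded in $L^2$, so they converge in $L^2$. Lower semicontinuity finishes the proof for the supremum. For the infimum, exchange $\vee$ and $\wedge$. \qed

\begin{thm}\label{T:max}
Let $\alpha>0$, $f\in L^2$ and $n\ge1$.
\begin{description}
\item{\rm (i)} The function $\sup_{k\ge n}G^k_\alpha f$ belongs to $\FF^n$ and satisfies \eqref{e:max}.
\item{\rm (ii)} For every $w\in\FF^\infty$ there is $H\in\FF^n$ with
$$\EE^n_\alpha(H)\le4\big(\EE^\infty_\alpha(w-G^\infty_\alpha f)+\delta_n(f)\big)$$
such that, for q.e.\ $x$, all $k\ge n$ and all bounded stopping times $\tau$ of $X^k$,
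\begin{equation}\label{e:dom}
\E^k_x\big[e^{-\alpha\tau}|w-G^k_\alpha f|(X^k_\tau)\big]\le H(x).
\end{equation}
\item{\rm (iii)} If $f_k\to f$ a.e.\ and $\sup_k|f_k|\in L^2$, then $G^k_\alpha f_k\to G^\infty_\alpha f$ q.e.
\end{description}
\end{thm}

\pf (i) Apply Lemma \ref{L:lat} with $\mathcal K=L^2$ and $w=u_\infty$. By Proposition \ref{P:KS}, $\sup_{k\ge n}u_k\ge u_\infty$ a.e.

(ii) Let $v_k^+$ and $v_k^-$ be the minimizers of $J_k$ under the constraints $v\ge w$ and $v\le w$, respectively. Set
$$h_k=v^+_k-v^-_k,\qquad H=\sup_{k\ge n}v_k^+-\inf_{k\ge n}v_k^- .$$
Lemma \ref{L:lat} and the triangle inequality give the bound on $\EE^n_\alpha(H)$. By (F1), $h_k\le H$ q.e.\ for $k\ge n$.

If $\varphi\in\FF^k$ is non-negative and $t>0$, then $v^+_k+t\varphi$ satisfies the first constraint. Hence $\EE^k_\alpha(v_k^+-u_k,\varphi)\ge0$, and likewise $\EE^k_\alpha(u_k-v_k^-,\varphi)\ge0$. By \cite[Theorem 2.2.1]{FOT}, each of the functions $p=v_k^+-u_k$ and $p=u_k-v_k^-$ satisfies $p\ge0$ and $e^{-\alpha t}P^k_tp\le p$ a.e., where $P^k_t$ is the semigroup of $X^k$. The first dominates $w-u_k$, the second dominates $u_k-w$, and their sum is $h_k$. Thus
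$$|w-u_k|\le h_k\qquad\hbox{and}\qquad e^{-\alpha t}P^k_th_k\le h_k .$$
By (F1) and (F2), these inequalities hold for all rational $t>0$ outside an $\EE^k$-polar set $\mathcal N_k$. We may choose it so that, from any $x\notin\mathcal N_k$, the process $X^k$ avoids $\mathcal N_k$ and $h_k(X^k)$ is right continuous. For such $x$, $e^{-\alpha t}h_k(X^k_t)$ is a non-negative right continuous supermartingale. Optional stopping bounds the left side of \eqref{e:dom} by $h_k(x)$, and $\bigcup_k\mathcal N_k$ is polar.

(iii) Suppose first that $f_k=f$. Choose $n_j$ with $\sum_j\delta_{n_j}<\infty$, and apply (ii) with $w=u_\infty$, $n=n_j$ and $\tau=0$. This gives $\sup_{k\ge n_j}|u_k-u_\infty|\le H_j$ q.e., where $H_j\to0$ q.e.\ by (F1).

In general, let $r_j=\sup_{k\ge j}|f_k-f|$, which tends to $0$ in $L^2$. By positivity and the case just proved,
$$\limsup_{k\to\infty}|G^k_\alpha(f_k-f)|\le\lim_{k\to\infty}G^k_\alpha r_j=G^\infty_\alpha r_j\quad\hbox{q.e.}$$
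Since $\EE^1_\alpha(G^\infty_\alpha r_j)\le(r_j,r_j)/\alpha$, the right side tends to $0$ q.e.\ along a subsequence. \qed

\begin{remark}\rm
The constant in \eqref{e:max} is optimal: equality holds for $\EE^k(u)=(k-1)(u,u)$, $n=1$ and $f\le0$. The proof of (i) uses neither regularity nor density of the domains. If $m$ is a probability measure and $\EE^k=0$ on $\FF^k=L^2(\mathcal G_k)$ for decreasing $\sigma$-fields $\mathcal G_k$, then $G^k_1f$ is a reverse martingale. In that case \eqref{e:max} is a known refinement of Doob's $L^2$ inequality; cf.\ \cite{ABPST}.
\end{remark}

\section{Markov processes with general darning}

We continue to assume \eqref{e:inc}, and construct the limiting process.

\begin{defn}\label{D:darn}\rm
Let $E^*$ be a locally compact separable metric space. A Borel map $\pi:E\to E^*_\partial$, extended by $\pi(\partial)=\partial$, is a \emph{darning map} for the sequence $(\EE^n,\FF^n)$ if the following hold.
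\begin{description}
\item{(a)} The restriction $\mu$ of $m\circ\pi^{-1}$ to $E^*$ is a Radon measure with full support.
\item{(b)} There is a regular Dirichlet form $(\EE^*,\FF^*)$ on $L^2(E^*;\mu)$ such that $\FF^\infty=\{\phi\circ\pi:\phi\in\FF^*\}$ and $\EE^\infty(\phi\circ\pi)=\EE^*(\phi)$.
\item{(c)} For $\phi\in C_\infty(E^*)$, the function $\phi\circ\pi$ is $\EE^n$-quasi-continuous for every $n$.
\end{description}
The Hunt process $(Y,\P^*_y)$ of $(\EE^*,\FF^*)$ is called the \emph{process with darning}. Its resolvent is denoted by $G^*_\alpha$.
\end{defn}

If the limit form is itself regular on $E$, the identity is a darning map. In general we adapt Fukushima's regular representation \cite[Appendix A.4]{FOT}.

\begin{thm}\label{T:exist}
Every sequence satisfying \eqref{e:inc} has a darning map.
\end{thm}

\pf The Hilbert space $\FF^\infty$ is separable, since $G^\infty_1(L^2)$ is dense in it. By truncating and rescaling the positive and negative parts of a dense sequence, we find $g_i\in\FF^\infty$ with $0\le g_i\le1$ whose span is dense. Let $\pi_0=(g_i)_{i\ge1}:E\to[0,1]^\N$. The measure $m\circ\pi_0^{-1}$ is Radon on $[0,1]^\N\setminus\{0\}$, because $m(g_i>\eps)<\infty$. Let $E^*$ be its support there, and identify $\partial$ with $0$. (If $\FF^\infty=\{0\}$, then $E^*$ is empty and $Y\equiv\partial$.)

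A continuous function of $\pi_0$ is $\EE^n$-quasi-continuous for every $n$. In particular the distance from $\pi_0$ to $E^*\cup\{0\}$, which vanishes a.e., vanishes $\EE^n$-q.e.\ for every $n$. Put $\pi=\pi_0$ where this distance is zero and $\pi=\partial$ elsewhere. Then (a) and (c) hold.

Let $\mathcal C\subset C_c(E^*)$ be the algebra generated by the functions $y\mapsto(y_i-\eps)^+$, for $i\ge1$ and $\eps>0$. It is dense in $C_\infty(E^*)$ by the Stone--Weierstrass theorem. Since $\FF^\infty\cap L^\infty$ is an algebra and $(g_i-\eps)^+\to g_i$ in $\FF^\infty$, the set $\mathcal C\circ\pi$ is a dense subspace of $\FF^\infty$. The isometry $\phi\mapsto\phi\circ\pi$ from $L^2(E^*;\mu)$ to $L^2$ has closed range, which therefore contains $\FF^\infty$. Transporting $(\EE^\infty,\FF^\infty)$ by this isometry gives a Dirichlet form with core $\mathcal C$. This proves (b). \qed

\begin{lem}\label{L:pull}
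Let $\pi$ be a darning map and $n\ge1$.
\begin{description}
\item{\rm (i)} $\Cp^n(\pi^{-1}B)\le\Cp^*(B)$ for every $B\subset E^*$.
\item{\rm (ii)} If $\phi\in\FF^*$ is $\EE^*$-quasi-continuous, then $\phi\circ\pi$ is $\EE^n$-quasi-continuous. In particular $G^\infty_\alpha(\psi\circ\pi)=(G^*_\alpha\psi)\circ\pi$ q.e.\ for Borel $\psi\in L^2(E^*;\mu)$.
\item{\rm (iii)} For q.e.\ $x$, the path $\pi(X^n)$ is c\`adl\`ag in $E^*_\partial$, $\P^n_x$-a.s.
\end{description}
\end{lem}

\pf (i) We may assume that $B$ is open. Take $\chi\in C_\infty(E^*)$ with $\chi\ge0$ and $\{\chi>0\}=B$. Let $\phi\in\FF^*$ satisfy $\phi\ge1$ $\mu$-a.e.\ on $B$, and let $w$ be an $\EE^n$-quasi-continuous version of $\phi\circ\pi$. The function $(\chi\circ\pi)(1-w)^+$ vanishes a.e., hence $\EE^n$-q.e. So $w\ge1$ $\EE^n$-q.e.\ on $\pi^{-1}B$, and $\Cp^n(\pi^{-1}B)\le\EE^n_1(w)\le\EE^*_1(\phi)$.

(ii) Choose $\phi_j\in\FF^*\cap C_c(E^*)$ converging to $\phi$ in $\FF^*$ and $\EE^*$-q.e. The $\EE^n$-quasi-continuous functions $\phi_j\circ\pi$ converge to $\phi\circ\pi$ in $\FF^n$ and, by (i), $\EE^n$-q.e. So the limit is $\EE^n$-quasi-continuous by (F1). The resolvent identity holds a.e.\ by (b), hence q.e.

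(iii) Apply (F2) to $\phi\circ\pi$, for $\phi$ in a countable subset of $\FF^*\cap C_c(E^*)$ that is dense in $C_\infty(E^*)$. \qed

We now check that the darning of \cite{CP} fits this framework. Given a regular Dirichlet form $(\EE,\FF)$ and disjoint non-polar compact sets $K_1,\dots,K_N$, put $F=\bigcup_jK_j$, $D=E\setminus F$ and
\begin{equation}\label{e:tilde}
\wt\FF=\{u\in\FF:\ u\hbox{ is constant $\EE$-q.e.\ on each }K_j\}.
\end{equation}
The argument below is that of \cite[Theorem 3.3]{CP}.

\begin{prop}\label{P:fin}
If $(\EE^\infty,\FF^\infty)=(\EE,\wt\FF)$, then the quotient map onto $E^*=D\cup\{a_1^*,\dots,a_N^*\}$ is a darning map, and $Y$ is the sticky process with darning of \cite{CP}.
\end{prop}

\pf The quotient map is continuous, proper and onto, so (a) and (c) hold, with $\mu=m|_D+\sum_jm(K_j)\delta_{a^*_j}$. Choose $g_j\in\FF\cap C_c(E)$ equal to $1$ on $K_j$ and to $0$ on $F\setminus K_j$. Then $\wt\FF=\FF_D+{\rm span}\{g_j\}$, where $\FF_D$ consists of the elements of $\FF$ that vanish $\EE$-q.e.\ on $F$. The space $\FF\cap C_c(D)$ is dense in $\FF_D$ and in $C_\infty(D)$ by \cite[Theorem 4.4.3]{FOT}. Its sum with ${\rm span}\{g_j\}$ is therefore a core on $E^*$. \qed

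\section{Weak approximation of Markov processes with darning}

Let $\pi$ be a darning map. For bounded $f\in L^2$, let $f^*$ be a bounded Borel density of $(f\,m)\circ\pi^{-1}$ with respect to $\mu$ on $E^*$. Then $f^*\circ\pi$ is the orthogonal projection of $f$ onto the closure of $\FF^\infty$ in $L^2$.

\begin{thm}\label{T:main}
Let $(\EE^n,\FF^n)$ be regular Dirichlet forms satisfying \eqref{e:inc}, and let $\pi$ be any darning map for them.
\begin{description}
\item{\rm (i)} For q.e.\ $x\in E$, the law of $\pi(X^n)$ under $\P^n_x$ converges weakly in $\D([0,\infty);E^*_\partial)$ to the law of $Y$ under $\P^*_{\pi(x)}$.
\item{\rm (ii)} Let $f\in L^2$ be bounded and Borel. For q.e.\ $x$, this convergence holds jointly with that of $\int_0^\cdot f(X^n_s)ds$ to $\int_0^\cdot f^*(Y_s)ds$ in $C([0,\infty);\R)$.
\end{description}
\end{thm}

\pf Write $Z^n=\pi(X^n)$. Fix $\phi_i\in\FF^*\cap C_c(E^*)$, $i\ge1$, with $|\phi_i|\le1$, whose span is dense in $C_\infty(E^*)$. The formula $d(y,z)^2=\sum_i2^{-i}(\phi_i(y)-\phi_i(z))^2$ defines a metric for the compact space $E^*_\partial$. Only countably many polar sets are discarded below.

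\smallskip
\emph{Step 1: tightness.} Let $w\in\FF^\infty$ be bounded. For $T,\theta>0$ put
$$\omega_n(x;T,\theta)=\sup\big|\E^n_x\big[\xi\,(w(X^n_{\tau'})-w(X^n_\tau))\big]\big|.$$
The supremum is over stopping times $\tau\le\tau'\le(\tau+\theta)\wedge T$ and random variables $\xi$, measurable at time $\tau$, with $|\xi|\le1$. We claim that for q.e.\ $x$ and all $T$,
\begin{equation}\label{e:ald}
\lim_{\theta\downarrow0}\limsup_{n\to\infty}\omega_n(x;T,\theta)=0.
\end{equation}

The set $G^\infty_1(L^2\cap L^\infty)$ is dense in $\FF^\infty$. So we can choose bounded Borel functions $f_j\in L^2$, and then integers $n_j$, such that, with $\alpha=1$,
$$\EE^\infty_1(w-G_1^\infty f_j)+\delta_{n_j}(f_j)\le2^{-j}.$$
Let $H_j$ be given by Theorem \ref{T:max}(ii) for $w$, $f_j$ and $n_j$. Then $H_j\to0$ q.e.\ by (F1). With $u=G^n_1f_j$, the process $u(X^n_t)-\int_0^t(u-f_j)(X^n_s)ds$ is a martingale, and $|u-f_j|\le2\|f_j\|_\infty$. Replacing $w$ by $u$ at the times $\tau$ and $\tau'$ and using \eqref{e:dom}, we get for q.e.\ $x$
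$$\omega_n(x;T,\theta)\le2e^TH_j(x)+2\theta\|f_j\|_\infty\qquad\hbox{for all }n\ge n_j .$$
Letting $n\to\infty$, then $\theta\downarrow0$, then $j\to\infty$ proves \eqref{e:ald}.

Apply \eqref{e:ald} to $\phi_i\circ\pi$ and to its square, and use $(b-a)^2=(b^2-a^2)-2a(b-a)$. For q.e.\ $x$ and all $T$, it follows that
$$\lim_{\theta\downarrow0}\limsup_{n\to\infty}\sup_{\tau,\tau'}\E^n_x\big[d(Z^n_\tau,Z^n_{\tau'})^2\big]=0.$$
This is Aldous's condition \cite{Al}; see also \cite[Theorem 3.8.6]{EK}. Since $E^*_\partial$ is compact, the laws of $Z^n$ under $\P^n_x$ are tight.

\smallskip
\emph{Step 2: identification.} Take $\psi_1,\dots,\psi_l$ among the $\phi_i$, and $\alpha_1,\dots,\alpha_l\in\N$. The functional
$$\Phi(z)=\int_{(0,\infty)^l}\prod_{r=1}^le^{-\alpha_rs_r}\psi_r(z_{s_1+\dots+s_r})\,ds_1\cdots ds_l$$
is bounded and continuous on the Skorokhod space. With $g_r=\psi_r\circ\pi$, the Markov property gives
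$$\E^n_x[\Phi(Z^n)]=G^n_{\alpha_1}\big(g_1G^n_{\alpha_2}(g_2\cdots G^n_{\alpha_l}g_l)\big)(x).$$
The argument of $G^n_{\alpha_r}$ is dominated by $|g_r|\in L^2$. So we may apply Theorem \ref{T:max}(iii) $l$ times, from the inside out. Together with Lemma \ref{L:pull}(ii), this gives for q.e.\ $x$
$$\lim_{n\to\infty}\E^n_x[\Phi(Z^n)]=G^*_{\alpha_1}\big(\psi_1G^*_{\alpha_2}(\psi_2\cdots G^*_{\alpha_l}\psi_l)\big)(\pi(x))=\E^*_{\pi(x)}[\Phi(Y)].$$

There are countably many functionals $\Phi$, and they determine a law on the Skorokhod space. Indeed, uniqueness of Laplace transforms and right continuity determine the expectation of $\prod_r\psi_r(z_{t_r})$ for all $t_1\le\dots\le t_l$, and the $\phi_i$ together with $1$ span a dense subspace of $C(E^*_\partial)$. Hence, for q.e.\ $x$, every subsequential limit is the law of $Y$ under $\P^*_{\pi(x)}$. This proves (i).

\smallskip
\emph{Step 3: additive functionals.} The bounded function $g=f-f^*\circ\pi$ satisfies $G^\infty_\alpha g=0$. By Theorem \ref{T:max}(iii), for q.e.\ $x$ and all $\alpha\in\N$,
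$$\E^n_x\Big[\Big(\int_0^\infty e^{-\alpha s}g(X^n_s)ds\Big)^2\Big]=2G^n_{2\alpha}(g\,G^n_\alpha g)(x)\to0 .$$
The functions $e^{-\alpha s}$, $\alpha\in\N$, span a dense subspace of $L^1(0,\infty)$. So $\int_0^tg(X^n_s)ds\to0$ in probability for each $t$. The convergence is locally uniform in $t$ because $g$ is bounded.

It remains to treat $\int_0^\cdot f^*(Z^n_s)ds$. Choose $\chi_j\in C_c(E^*)$ such that $r_j=|f^*-\chi_j|$ satisfies $\sum_j\|r_j\|_{L^2(\mu)}^2<\infty$. With $\chi_j$ in place of $f^*$, the joint convergence follows from (i) and the continuous mapping theorem. Up to time $T$, the expected uniform errors of this replacement for $Z^n$ and for $Y$ are at most $e^TG^n_1(r_j\circ\pi)(x)$ and $e^TG^*_1r_j(\pi(x))$. For q.e.\ $x$, the first converges to the second as $n\to\infty$, and the second tends to $0$ as $j\to\infty$. \qed

\begin{remark}\rm
Finitely many terms of the sequence may be deleted, so the convergence holds $\EE^k$-q.e.\ for every $k$. By dominated convergence it also holds under every initial law that charges no polar set. The finite dimensional convergence under $m$ considered in \cite{CP} follows by integration and $L^2$ approximation of the test functions.
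\end{remark}

We turn to the scheme \eqref{e:jump}. Let $(X,\P_x)$ be the Hunt process of $(\EE,\FF)$, and let $\sigma=\inf\{t>0:X_t\in F\}$. By \cite{SV}, $\int u^2d\mu_j\le C\EE_1(u)$. So each $\EE^n$ is regular and has the same polar sets as $\EE$.

As in \cite{CP}, we realize $X^n$ by piecing out \cite{INW}. Put $\nu_j=\mu_j/\mu_j(K_j)$. Let $A^j$ be the positive continuous additive functional of $X$ with Revuz measure $2\mu_j(K_j)\mu_j$, and let $A=\sum_jA^j$. Given an independent exponential variable $\mathbf e$ of mean one, follow $X$ until
$$S_n=\inf\{t:\lambda_nA_t>\mathbf e\}.$$
If $X_{S_n}\in K_j$, restart with law $\nu_j$, and repeat. For bounded $f\in L^2$, the resolvent $u$ of this process solves
$$u(x)=\E_x\int_0^\infty e^{-\alpha t-\lambda_nA_t}\Big(f(X_t)dt+\lambda_n\sum_j\nu_j(u)\,dA^j_t\Big).$$
By the Feynman--Kac description of killed forms \cite[Section 6.1]{FOT}, $u\in\FF$ and
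$$\EE_\alpha(u,v)+2\lambda_n\sum_j\mu_j(K_j)\int(u-\nu_j(u))v\,d\mu_j=(f,v)\qquad\hbox{for }v\in\FF.$$
The left side is $\EE^n_\alpha(u,v)$, so the process is indeed associated with \eqref{e:jump}.

\begin{thm}\label{T:jump}
Let $\EE^n$ be given by \eqref{e:jump}.
\begin{description}
\item{\rm (i)} Theorem \ref{T:main} holds with the quotient map $\pi$ and the sticky process with darning $Y$.
\item{\rm (ii)} Let $0<t_1<\dots<t_k$. For q.e.\ $x$, the law of $(X^n_{t_1},\dots,X^n_{t_k})$ under $\P^n_x$ converges in total variation on $E_\partial^k$. The limit is obtained from $(Y_{t_1},\dots,Y_{t_k})$ under $\P^*_{\pi(x)}$ by replacing each entry equal to $a_j^*$ by an independent sample from $m|_{K_j}/m(K_j)$. (If $m(K_j)=0$, there is a.s.\ no such entry.)
\item{\rm (iii)} Suppose $\P_x(X_t\in\cdot)\ll m$ on $E$ for all $x\in E$ and $t>0$. Then, from every $x\in E$, $\pi(X^n)$ converges weakly in $\D([0,\infty);E^*_\partial)$. The limit follows $\pi(X)$ until $\sigma$ and then continues as $Y$ started at $\pi(X_\sigma)$. For $x\in K_j$, this limit has law $\P^*_{a^*_j}$ if and only if $x$ is regular for $K_j$.
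\end{description}
\end{thm}

For $x\in D$, the Dirichlet form determines $\P^*_x$ only up to a polar set of starting points, and the limit in (iii) is its natural everywhere defined version. With this version, the exceptional set is exactly the set of irregular points of $F$.

\medskip
\pf (i) The space $\FF^\infty$ consists of those $u\in\FF$ that are constant $\mu_j$-a.e.\ for each $j$. This is $\wt\FF$, since $K_j$ is the quasi-support of $\mu_j$; see \cite[Theorem 4.6.2]{FOT}. Now apply Proposition \ref{P:fin}. Note also that $a^*_j$ is not $\EE^*$-polar, by Lemma \ref{L:pull}(i).

\smallskip
(ii) We begin with two observations. The set $F$ is a quasi-support of the Revuz measure of $A$. So $R=\inf\{t:A_t>0\}$ equals $\sigma$ $\P_x$-a.s.\ for q.e.\ $x$; see \cite[Lemma 5.1.11 and Theorem 5.1.5]{FOT}. As $A$ is continuous and increases only while $X\in F$, we have $S_n\downarrow\sigma$. On $\{\sigma<\infty\}$ we also have
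\begin{equation}\label{e:Sn}
S_n>\sigma,\quad\hbox{and $X_{S_n}$ lies in the same $K_j$ as $X_\sigma$ for large $n$.}
\end{equation}

Next, for fixed $t>0$, $\P_x(\sigma=t)=0$ for q.e.\ $x$. Indeed, the function $q_r(y)=\P_y(\sigma=r)$ vanishes a.e.\ for all but countably many $r$. For such an $r\in(0,t)$ we have $\P_x(\sigma=t)\le\E_x[q_r(X_{t-r})]=0$ q.e., by (F2). The same argument applies to the lifetime of $Y$. As $a_j^*$ is not polar, the lifetime has no atom in $(0,\infty)$ under $\P^*_{a_j^*}$.

\emph{Step 1: the initial law $\nu_j$, convergence in $L^2$.} Fix $j$. For $n\le\infty$, define $p_n\in\FF^n$ by $\EE^n_1(p_n,v)=\nu_j(v)$ for $v\in\FF^n$. By Proposition \ref{P:KS}, $p_n\to p_\infty$ in $L^2$ and $G^n_1\to G^\infty_1$ strongly. Put $\beta_s(r)=r^{-1}e^{s-s/r}$ and $\beta_s(0)=0$. For $s>0$ and $f\in L^2$, the spectral theorem gives
$$\nu_j(P^n_sf)=\EE^n_1(p_n,P^n_sf)=(\beta_s(G^n_1)p_n,f).$$
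So $\nu_jP^n_s$ has density $\rho^n_s=\beta_s(G^n_1)p_n$. The map $s\mapsto\beta_s$ is continuous from $(0,\infty)$ to $C[0,1]$. Hence, whenever $s_n\to s>0$,
\begin{equation}\label{e:rho}
\rho^n_{s_n}\to\rho_{j,s}:=\beta_s(G^\infty_1)p_\infty\quad\hbox{in }L^2.
\end{equation}
The limit lies in the closure of $\wt\FF$, so it is a.e.\ constant on each $K_i$. By (i), the image of $\rho_{j,s}m$ under $\pi$ is $\P^*_{a^*_j}(Y_s\in\cdot)$ on $E^*$. Here we use that a Hunt process has no fixed time of discontinuity.

\emph{Step 2: convergence in $L^1$.} The function $e_F(x)=\E_x[e^{-\sigma}]$ is integrable, being the $1$-potential of the finite equilibrium measure of $F$. For $f\in L^2$ with $0\le f\le1$, let
$$h(x)=\E^n_x[e^{-\sigma}G^n_1f(X^n_\sigma)].$$
By \eqref{e:Sn}, $X^n$ and $X$ hit $F$ at the same time, so $h\le e_F$. By \cite[Theorem 4.3.1]{FOT}, $h$ is the $\EE^n_1$-orthogonal projection of $G^n_1f$ onto the complement of $\FF_D$, and $h=G^n_1f$ q.e.\ on $F$. Thus $\EE^n_1(h)=(f,h)\le(f,e_F)$, and
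$$\nu_j(G^n_1f)=\nu_j(h)\le C(f,e_F)^{1/2},$$
with $C$ independent of $n$. By monotone convergence this bound holds for $f=1_{E\setminus B}$ with $B$ compact. Its right side then tends to $0$ as $B\uparrow E$.

Put $M_n(s)=\int\rho^n_sdm$ and $M(s)=\int\rho_{j,s}dm$. The last estimate and \eqref{e:rho} give
$$\liminf_nM_n\ge M,\qquad\limsup_n\int_0^\infty e^{-s}M_n(s)ds\le\int_0^\infty e^{-s}M(s)ds.$$
So $M_n\to M$ in $L^1(e^{-s}ds)$. Each $M_n$ is non-increasing, and $M$ is continuous by the observation on the lifetime. Therefore $M_n(s_n)\to M(s)$. By Scheff\'e's lemma, \eqref{e:rho} holds in $L^1$.

\emph{Step 3: a fixed starting point.} As measures on $E$,
$$P^n_t(x,\cdot)=\P_x(X_t\in\cdot,\ t<S_n)+\sum_j\E_x\big[\nu_jP^n_{t-S_n};\ S_n\le t,\ X_{S_n}\in K_j\big].$$
By Step 2 and the two observations, for q.e.\ $x$ this converges in total variation to
$$Q_t(x,\cdot)=\P_x(X_t\in\cdot,\ t<\sigma)+\sum_j\E_x\big[\rho_{j,t-\sigma}\,m;\ \sigma<t,\ X_\sigma\in K_j\big].$$
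The masses at $\partial$ then converge as well. By (i), the image of $Q_t(x,\cdot)$ under $\pi$ is the law of $Y_t$. On each $K_i$, $Q_t(x,\cdot)$ is a multiple of $m$. This proves (ii) for $k=1$.

For $k>1$, use the Markov property at $t_1$. The total variation distance to be estimated is at most
$$\|P^n_{t_1}(x,\cdot)-Q_{t_1}(x,\cdot)\|+\int Q_{t_1}(x,dy)\,d_n(y),$$
where $d_n(y)$ is the corresponding distance for the times $t_2-t_1,\dots,t_k-t_1$. By induction $d_n\to0$ outside a Borel polar set. For q.e.\ $x$, this set is null for every $P^n_{t_1}(x,\cdot)$, hence for $Q_{t_1}(x,\cdot)$. Dominated convergence completes the proof of (ii).

\smallskip
(iii) Under the density assumption, $A^j$ is defined for every starting point \cite[Theorem 5.1.6]{FOT}. Both $T=R$ and $T=\sigma$ satisfy $T=\lim_{r\downarrow0}(r+T\circ\theta_r)$, and $X_r$ avoids any given null set a.s. Hence $S_n\downarrow\sigma$ and \eqref{e:Sn} hold $\P_x$-a.s.\ for every $x$.

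By (i) and Skorokhod's representation theorem, there are paths $\eta^j_n\to\eta^j$, independent of $(X,\mathbf e)$, where $\eta^j_n$ has the law of $\pi(X^n)$ under $\P^n_{\nu_j}$ and $\eta^j$ has law $\P^*_{a_j^*}$. Realize $\pi(X^n)$ as $\pi(X)$ on $[0,S_n)$, followed by $\eta^j_n$ if $X_{S_n}\in K_j$. The part before $\sigma$ does not depend on $n$. Suppose $\sigma<\infty$ and $X_\sigma\in K_j$. The interval $[\sigma,S_n)$ shrinks to a point, and on it $\pi(X)$ tends uniformly to $a^*_j=\eta^j(0)$. So the part after $\sigma$ converges to $\eta^j$ in the Skorokhod topology. This proves the convergence.

If $x\in K_j$ is regular, then $\sigma=0$ and the limit has law $\P^*_{a^*_j}$. Otherwise $\sigma>0$ a.s., and the limit avoids $a_j^*$ during $(0,\sigma)$. But semipolar sets of $Y$ are polar \cite[Theorem 4.1.3]{FOT}, so the non-polar point $a_j^*$ is regular for itself. The two laws therefore differ. \qed

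Finally we consider large conductance on $\R^d$. Let $a$ and $b$ be bounded measurable fields of symmetric matrices, with $a$ uniformly elliptic and $b\ge0$. Let $m(dx)=\rho(x)dx$, where $\rho$ and $1/\rho$ are positive and bounded. On $\FF=W^{1,2}(\R^d)$ put
$$\EE(u)=\frac12\int\nabla u\cdot a\nabla u\,dm,\qquad\EE^n(u)=\EE(u)+\lambda_n\int\nabla u\cdot b\nabla u\,dm .$$
The scheme of \cite[Theorem 4.4]{CP} is the case $b=a1_F$.

\begin{thm}\label{T:cond}
For every such $b$, we have $\FF^\infty=\{u\in\FF:b\nabla u=0\hbox{ a.e.}\}$, and the convergence in Theorem \ref{T:main} holds in $C([0,\infty);E^*_\partial)$. Suppose that $b=a1_F$ and that each $K_j$ is the closure of a connected open set $U_j$ which is non-thin at q.e.\ point of $\partial U_j$. Then $\pi$ may be taken to be the quotient map, and $Y$ is the sticky diffusion with darning.
\end{thm}

\pf The formula for $\FF^\infty$ is immediate. Each $X^n$ is a conservative diffusion, so $\pi(X^n)$ has continuous paths by \cite[Theorem 4.2.2]{FOT}. Continuous paths form a closed subset of $\D$, on which the topology is that of locally uniform convergence.

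If $b=a1_F$, then each $u\in\FF^\infty$ is constant a.e., hence q.e., on $U_j$. Since $u$ is finely continuous q.e., it has the same value q.e.\ on $\partial U_j$. Conversely, $\nabla u=0$ a.e.\ on any set where $u$ is constant. So $\FF^\infty=\wt\FF$, and Proposition \ref{P:fin} applies. \qed

Non-thinness holds for Lipschitz domains. Some such condition is needed to identify the limit; see Example \ref{E:thin}.

\section{Brownian motion with varying dimension}

Fix $\eps,p>0$. Let $E$ be the surface formed by $D_0=\{x\in\R^2:|x|>\eps\}$ and the cylinder $S=\partial D_0\times[0,\infty)$. We use arc length $s$ and height $z$ as coordinates on $S$. Let $m$ be area on $D_0$ and $p/(2\pi\eps)$ times area on $S$. The scheme of \cite[Section 5]{CP} is given by the regular forms
$$\EE^n(u)=\frac12\int_{D_0}|\nabla u|^2dx+\frac12\int_S\big(\lambda_n|\partial_su|^2+|\partial_zu|^2\big)dm,\qquad u\in W^{1,2}(E).$$

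Let $\pi$ fix $D_0$ and send each circle $\partial D_0\times\{z\}$ to the point $z$ of a half line. Its image is $E^*=D_0\cup[0,\infty)$, and $\mu$ is area on $D_0$ and $p\,dz$ on the half line. Brownian motion with varying dimension, introduced by Chen and Lou \cite{CL}, is the diffusion $Y$ of the regular Dirichlet form
$$\EE^*(\phi)=\frac12\int_{D_0}|\nabla\phi|^2dx+\frac p2\int_0^\infty\phi'(z)^2dz$$
on $L^2(E^*;\mu)$. Here $\phi$ is of class $W^{1,2}$ on both pieces, and its trace on $\partial D_0$ is the constant $\phi(0)$.

All these diffusions are conservative and have continuous transition densities. For $Y$ see \cite{CL}. For $X^n$ this is the De Giorgi--Nash theory, since $\EE^n$ is uniformly elliptic on a Lipschitz surface of at most quadratic volume growth. We use these densities to define the processes from every starting point.

\begin{thm}\label{T:pole}
For every $x\in E$, the law of $\pi(X^n)$ under $\P^n_x$ converges weakly in $C([0,\infty);E^*)$ to that of Brownian motion with varying dimension started at $\pi(x)$.
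\end{thm}

\pf A function $u\in W^{1,2}(E)$ belongs to $\FF^\infty$ exactly when $\partial_su=0$ a.e.\ on $S$. This means that $u=\phi\circ\pi$ with $\phi\in\FF^*$, and then $\EE^\infty(u)=\EE^*(\phi)$; cf.\ \cite[Theorem 5.3]{CP}. As $\pi$ is continuous, it is a darning map. All the laws are carried by $C([0,\infty);E^*)$, so Theorem \ref{T:main} gives the assertion for q.e.\ $x$.

Rotations about the vertical axis act on $E$ and on $E^*$. They commute with $\pi$ and preserve the forms and the measures, hence also the continuous transition densities. So the set of $x$ for which the assertion fails is invariant under rotations. It is also polar. Every orbit in $E$ is a circle, and circles are not polar, so this set is empty. \qed

\section{Examples}\label{S:ex}

The first example illustrates the scope of Theorem \ref{T:main}. The others show that the exceptional set and the hypotheses above cannot be dropped.

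\begin{example}\rm (Infinitely many holes)
Let $(\EE,\FF)$ be any regular Dirichlet form, for instance that of a stable-like process on a $d$-set. Let $K_1,K_2,\dots$ be disjoint non-polar compact sets; their union may be dense. Choose $\mu_j$ as in \eqref{e:jump}, scaled so that $\sum_j\mu_j(K_j)\|G_1\mu_j\|_\infty<\infty$. By \cite{SV}, formula \eqref{e:jump} with $N=\infty$ defines an increasing sequence of regular forms. Its limit is the restriction of $\EE$ to the functions that are constant q.e.\ on every $K_j$. Theorems \ref{T:exist} and \ref{T:main} give a process with all the holes darned, and its weak approximation from q.e.\ starting point.
\end{example}

\begin{example}\rm (The exceptional set)
Let $X$ be Brownian motion in $\R^d$, $d\ge2$, and let $\mathcal N$ be any compact polar set. Take $K_1=B\cup\mathcal N$, where $B$ is a closed ball disjoint from $\mathcal N$, and let $\mu_1$ be Lebesgue measure on $B$. By Theorem \ref{T:jump}(iii), \eqref{e:main} with the quotient map fails exactly on $\mathcal N$. In the same way, if a hole in $\R^3$ has a Lebesgue thorn, then \eqref{e:main} fails at its tip.
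\end{example}

\begin{example}\rm (Mosco convergence is not enough)
Let $E=[0,1]\cup\{2\}$, let $m$ be Lebesgue measure plus $\delta_2$, and let $K_1=[0,1]$. Choose intervals $I_n\subset K_1$ whose lengths tend to $0$ and which cover every point of $K_1$ infinitely often. On $\FF=L^2$ put
$$\EE(u)=\int_0^1(u(x)-u(2))^2\,2x\,dx,\qquad\EE^n(u)=\EE(u)+n\int_{(K_1\setminus I_n)^2}(u(x)-u(y))^2dx\,dy .$$
Suppose $u_n\to u$ weakly, with $\EE^n(u_n)$ bounded along a subsequence. Along it, the variance of $u_n$ on $K_1\setminus I_n$ tends to $0$, and $u_n1_{I_n}\to0$ weakly. So $u\in\wt\FF$. Since $\EE^n\ge\EE$, with equality on $\wt\FF$, the forms $\EE^n$ converge to $(\EE,\wt\FF)$ in the sense of Mosco.

The process $Y$ leaves $a_1^*$ at rate $1$. But when $X^n$ starts at $x\in I_n$, the process $\pi(X^n)$ first leaves $a^*_1$ at rate $2x$. So \eqref{e:main} fails for a.e.\ $x\in[0,1]$.
\end{example}

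\begin{example}\label{E:thin}\rm (A thin hole)
Let $d\ge3$ and $\Sigma=[0,1]^{d-1}\times\{0\}$. Choose line segments $\Gamma_i\subset\Sigma$ with dense union, such that $\Gamma_i$ meets $\Gamma_{i+1}$. Segments are polar and $\Sigma$ is not. So there are radii $r_i\to0$ for which the open $r_i$-neighborhoods $O_i$ of $\Gamma_i$ satisfy $\sum_i\Cp(O_i)<\Cp(\Sigma)$. The set $U=\bigcup_iO_i$ is open and connected. Its closure $K_1=\Sigma\cup\bigcup_i\overline{O_i}$ differs from $U$ by a Lebesgue null set.

Take $b=a1_{K_1}$ in Theorem \ref{T:cond}. The equilibrium potential of $U$ equals $1$ a.e.\ on $K_1$, so it belongs to $\FF^\infty$. It cannot equal $1$ q.e.\ on $\Sigma$, because $\Cp(U)<\Cp(\Sigma)$. Thus $\FF^\infty\ne\wt\FF$. Hence \cite[Theorem 4.4]{CP}, as stated in the version cited here, needs a condition on the boundary. Theorem \ref{T:main} still applies, with a darning map that does not collapse all of $K_1$.
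\end{example}

\end{document}
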